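\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Stab}{Stab}

\title{Strongly convergent permutation models for graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

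\begin{abstract}
A group is purely permutation field (PPF) if it has finite actions which, after removal of the constant vector, converge strongly to its regular representation. We prove that graph products of residually finite amenable groups over chordal graphs are PPF. More generally, so is every residually finite fundamental group of a finite graph of amenable groups with separable edge groups. On the other hand, we exhibit a two-dimensional right-angled Artin group that is not PPF. We also construct a PPF group whose product with $\bZ/2$ is not PPF. This shows that the property does not pass to finite-index overgroups, a point left open by Gao, Kunnawalkam Elayavalli, Manzoor and Patchell.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Graph products, introduced by Green \cite{Gr90}, interpolate between free and direct products. Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli and Nelson \cite{CdSHJKEN} showed how to model them in trace by random permutation matrices. Convergence in trace does not rule out a small number of outlying eigenvalues, so it says nothing about spectral gaps. For that one needs convergence of operator norms.

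All groups below are countable. Unitary representations $\pi_n$ of $\Gamma$ \emph{converge strongly} if
\[
 \lim_{n\to\infty}\norm{\pi_n(x)}=\norm{\lambda_\Gamma(x)}\qquad\text{for all }x\in\bC\Gamma,
\]
where $\lambda_\Gamma$ is the left regular representation. For a finite $\Gamma$-set $X$, let $\pi_X$ be the representation on the functions on $X$ with sum zero. Following Magee \cite{Mag25}, we call $\Gamma$ \emph{purely permutation field}, or \emph{PPF}, if $\pi_{X_n}$ converges strongly for some finite $\Gamma$-sets $X_n$. The Schreier graphs of such actions have asymptotically optimal spectral gap for every finite generating set at once.

Free groups are PPF by a theorem of Bordenave and Collins \cite{BC19}. So are limit groups \cite{LM25} (see \cite{MPvH25} for uniformly random actions of surface groups), free products of finite groups \cite{BJ26}, and residually finite amenable groups \cite{Mag25}. Much more is known if general unitary matrices are allowed. Magee and Thomas \cite{MT23} treated all right-angled Artin groups. Gao, Kunnawalkam Elayavalli, Manzoor and Patchell \cite{GKEMP26} treated a large class of graph products and doubles, using representations with finite image. Schafhauser \cite{Sch24} had obtained approximate representations for certain amalgams of amenable groups.

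The constructions in \cite{MT23,GKEMP26} use tensor products and induction, and neither operation preserves strong convergence of the representations $\pi_X$. This is a real obstacle, since $\bF_2\times\bF_2\times\bF_2$ is not PPF \cite{Mag25}. It leaves two questions. Which graph products are PPF? And does PPF pass to finite-index overgroups? The second is recorded as open in \cite[\S1.1]{GKEMP26}. We make progress on the first and answer the second.

\subsection{Main results}\label{subsec: results}
We begin with the random model. Let $B$ be a finite connected digraph, in which an edge $e$ runs from $e_-$ to $e_+$. Suppose we are given finite groups $G_v$ and $G_e$ for its vertices and edges, and injections $G_e\to G_{e_\pm}$. Let $V$ be the fundamental group of this graph of groups at a vertex $v_0$. Let $M$ be the least common multiple of the orders $\#G_v$, and put $N=Mn$.
\begin{itemize}
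\item For each vertex $v$, fix a free $G_v$-set $X_v$ with $N$ points.
\item For each edge $e$, independently choose a uniformly random $G_e$-equivariant bijection $\sigma_e\colon X_{e_-}\to X_{e_+}$.
\end{itemize}
These data define an action of $V$ on $X_{v_0}$, which we call the \emph{free model} of size $N$. Our permutation models are free models of suitable quotients.

Recall that a subgroup is \emph{separable} if it is closed in the profinite topology.

\begin{thm}\label{thm: main}
Let $\Gamma$ be the fundamental group of a finite graph of amenable groups. Suppose that $\Gamma$ is residually finite and that the edge groups are separable in $\Gamma$. Then $\Gamma$ is PPF. The actions can be chosen so that, in addition, the proportion of points fixed by any given $\gamma\neq1$ tends to zero.
\end{thm}

For example, a \emph{tubular} group is the fundamental group of a finite graph of groups with vertex groups $\bZ^2$ and edge groups $\bZ$. Such a group is residually finite if and only if its edge groups are separable \cite{HWW20}. Since PPF groups are residually finite, a tubular group is PPF if and only if it is residually finite.

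Call $\Gamma$ a \emph{strong limit of virtually free groups} if there are homomorphisms $q_j\colon\Gamma\to V_j$, with $V_j$ finitely generated and virtually free, such that $\lambda_{V_j}\circ q_j$ converges strongly. The proof of Theorem \ref{thm: main} goes through this property, and for graph products we can say exactly when it holds. A graph is \emph{chordal} if it has no induced cycle of length at least four.

\begin{thm}\label{thm: chordal}
Let $\Gamma$ be a graph product of residually finite amenable groups over a finite graph $\cG$.
\begin{enumerate}[(1)]
\item If $\cG$ is chordal, then $\Gamma$ is PPF and is a strong limit of virtually free groups.
\item If every vertex group has at least three elements and $\Gamma$ is a strong limit of virtually free groups, then $\cG$ is chordal.
\end{enumerate}
\end{thm}

In particular, all right-angled Artin and Coxeter groups on chordal graphs are PPF. These groups typically have nontrivial elements with nonamenable centralizers, which cannot happen in limit groups or in free products of finite groups. Such centralizers also give an obstruction, by a small sharpening of Magee's argument for $\bF_2\times\bF_2\times\bF_2$.

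\begin{prop}\label{prop: obstruction}
If $H_1$ and $H_2$ are commuting nonamenable subgroups of a PPF group, then their centralizers commute with each other. Consequently, the right-angled Artin group on $K_{3,3}$ with one edge deleted is not PPF.
\end{prop}

This group is torsion-free and does not contain $\bZ^3$, so it is not covered by the triple product obstructions in \cite{Mag25,GKEMP26}. Finally, we use free models to answer the question on finite extensions.

\begin{thm}\label{thm: extension}
There is a PPF group $\Gamma$ such that $\Gamma\times K$ is not PPF for any nontrivial group $K$. In particular, PPF does not pass to overgroups of index two.
\end{thm}

These results fall short of a classification of PPF graph products. We do not decide whether $\bF_2\times\bF_2$ is PPF, or whether the right-angled Artin group of a longer cycle is. As observed in \cite{Mag25}, a positive answer for $\bF_2\times\bF_2$ would require strongly convergent regular representations of finite groups. Also, the group in Theorem \ref{thm: extension} is not finitely generated.

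The plan of passing to simpler quotients and then acting at random is that of Louder and Magee \cite{LM25}. To analyze the free model we use the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTvH}, with the reduction to positive coefficients of Magee and de la Salle \cite{MdlS}. The closest earlier uses are \cite{MPvH25,BJ26}, and the case of free products of groups of order two is in \cite{BC19}. The fixed point count follows the method of \cite{Nica94,PZ24}. For the passage to quotients we use amenability of the action on a compactified tree. A related statement for the groups $G*_H(H\times\bZ)$, proved with Toeplitz algebras, is \cite[Lemma 2.3]{GKEMP26}.

\section{Preliminaries}

\subsection{Strong convergence}
We write $\tau$ for the canonical trace on $\bC\Gamma$. The following two facts are standard.

\begin{lem}\label{lem: lower}
Let $\pi_n$ be unitary representations of $\Gamma$, and let $\varphi_n$ be states such that $\varphi_n(\pi_n(\gamma))\to0$ for all $\gamma\neq1$. Then $\liminf_n\norm{\pi_n(x)}\geq\norm{\lambda_\Gamma(x)}$ for all $x\in\bC\Gamma$.
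\end{lem}

\begin{proof}
We have $\norm{\pi_n(x)}^{2p}\geq\varphi_n(\pi_n(x^*x)^p)\to\tau((x^*x)^p)$. Take $2p$-th roots and let $p\to\infty$, using that $\tau$ is faithful on $C_r^*(\Gamma)$.
\end{proof}

\begin{lem}\label{lem: transitive}
Let $H\leq\Gamma$ be nonamenable. If $\pi_{X_n}$ converges strongly, then $H$ is transitive on $X_n$ for all large $n$. If $\lambda_{V_j}\circ q_j$ converges strongly, then $q_j(H)$ is nonamenable for all large $j$.
\end{lem}

\begin{proof}
By Kesten's theorem there is a finitely supported probability measure $\mu$ on $H$ with $\norm{\lambda_\Gamma(\mu)}<1$. If $H$ is intransitive on $X_n$, then $\norm{\pi_{X_n}(\mu)}=1$. If $q_j(H)$ is amenable, then $\|\lambda_{V_j}(q_j(\mu))\|=1$.
\end{proof}

\subsection{Trees}\label{subsec: trees}
We use Bass--Serre theory as in \cite{Serre}. Finitely generated virtually free groups are exactly the fundamental groups of finite graphs of finite groups. Such a group $V$ has the rapid decay property \cite{Haa79,Jol90}: there is a constant $C$ such that
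\begin{equation}\label{eq: RD}
 \norm{\lambda_V(f)}\leq C(1+R)^C\norm f_2
\end{equation}
whenever $f$ is supported in the ball of radius $R$.

Let $T$ be a countable tree, not necessarily locally finite, and let $\Omega(T)$ be the compact space of all orientations of its edges. Let $\overline T\subseteq\Omega(T)$ be the closed set of orientations with at most one outgoing edge at each vertex. Each such orientation points toward a unique vertex or end, so $\overline T$ is the usual compactification of $T$. By \cite[Proposition 5.2.1 and Lemma 5.2.6]{BO08}, if $\Gamma$ acts on $T$ with amenable vertex stabilizers, then its action on $\overline T$ is amenable. In that case
\begin{equation}\label{eq: amenable}
 C(\overline T)\rtimes_{\max}\Gamma=C(\overline T)\rtimes_r\Gamma .
\end{equation}

\subsection{Graph products}
Let $\cG=(\cC,\cE)$ be a finite simple graph. The \emph{graph product} $\Gamma$ of groups $(\Gamma_c)_{c\in\cC}$ is obtained from their free product by making $\Gamma_c$ and $\Gamma_{c'}$ commute whenever $(c,c')\in\cE$. For $S\subseteq\cC$, the subgroup $\Gamma_S$ generated by the $\Gamma_c$ with $c\in S$ is the graph product over the induced subgraph, and it is a retract of $\Gamma$.

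If all the $\Gamma_c$ are residually finite, then so is $\Gamma$ \cite{Gr90}. Each $\Gamma_S$ is then separable, since it is the fixed set of an endomorphism and the profinite topology is Hausdorff.

We need two facts about chordal graphs; see \cite[Chapter 4]{Gol}. Every nonempty finite chordal graph has a vertex whose neighbors form a clique (Dirac). The intersection graph of a finite family of subtrees of a tree is chordal (Buneman, Gavril, Walter).

\section{Proof of the main result}

In \S\ref{subsec: fixed}--\S\ref{subsec: polynomial} we keep the notation of the free model, and write $\pi_n=\pi_{X_{v_0}}$ and $\lambda=\lambda_V$. These subsections prove the following.

\begin{prop}\label{prop: free model}
For every $x\in\bC V$ we have $\norm{\pi_n(x)}\to\norm{\lambda(x)}$ in probability. For every $\gamma\neq1$ we have $\fix(\gamma)/N\to0$ in probability, where $\fix(\gamma)$ is the number of fixed points of $\gamma$ in $X_{v_0}$.
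\end{prop}

We pass from finite to amenable vertex groups in \S\ref{subsec: limit}.

\subsection{Counting fixed points}\label{subsec: fixed}
Let $\Pi$ be the fundamental groupoid of the graph of groups. Its objects are the vertices of $B$. It is generated by the groups $G_v$ and by arrows $e\colon e_-\to e_+$, which intertwine the two images of $G_e$. Thus $V$ is the group of arrows from $v_0$ to itself.

\begin{defn}
A \emph{configuration} $Y$ consists of a free $G_v$-set $Y_v$ for each $v$ and, for each $e$, an equivariant bijection from a $G_e$-invariant subset of $Y_{e_-}$ to one of $Y_{e_+}$. It is \emph{complete} if all these bijections are between the whole sets. Its \emph{orbit graph} has a vertex for each $G_v$-orbit in $Y_v$ and an edge for each matched pair of $G_e$-orbits. If $Y$ is finite, we write $a_v$ and $b_e$ for the numbers of such vertices and edges, and put $\chi(Y)=\sum_va_v-\sum_eb_e$.
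\end{defn}

A complete configuration is an action of $\Pi$ in which the vertex groups act freely. The arrows of $\Pi$ with source $v_0$ form a complete configuration $U$. The group $V$ acts on $U$ by precomposition, and the orbit graph of $U$ is the Bass--Serre tree $T$. The pointed connected complete configurations are the quotients $U/H$, where $H\leq V$ acts freely on $T$. The orbit graph of $U/H$ is $T/H$.

For $\gamma\in V$ of infinite order, let $d(\gamma)$ be the number of cyclic subgroups containing $\gamma$. For $\gamma$ of finite order, including $\gamma=1$, put $d(\gamma)=0$.

\begin{lem}\label{lem: count}
Let $\gamma\in V$ be represented by a word in the generators of $\Pi$ with $\ell$ edge letters. There is a finite family $\mathcal Y$ of connected configurations, independent of $n$, each with $\sum a_v\leq\ell+1$ and $\sum b_e\leq\ell$, such that for $n>\ell$,
\begin{equation}\label{eq: count}
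 \bE\fix(\gamma)=\sum_{Y\in\mathcal Y}
 \frac{\prod_v\prod_{0\leq i<a_v}(N-i\,\#G_v)}{\prod_e\prod_{0\leq i<b_e}(N-i\,\#G_e)} .
\end{equation}
Moreover,
\begin{equation}\label{eq: first order}
 \frac1N\bE\Tr\pi_n(\gamma)=\tau(\gamma)+\frac{d(\gamma)-1}{N}+O(N^{-2}).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal Y$ consist of the isomorphism classes of pointed configurations $(Y,y)$ in which the trajectory of the word from $y$ is defined, is closed, and visits every vertex and edge of the orbit graph. A fixed point of $\gamma$ traces out exactly one such configuration. So $\fix(\gamma)$ is the total number of embeddings of members of $\mathcal Y$ into the model.

The numerator in \eqref{eq: count} counts the families of equivariant injections $Y_v\to X_v$. Such a family is an embedding when each $\sigma_e$ takes prescribed values on $b_e$ orbits. The probability of this is the reciprocal of the denominator. This proves \eqref{eq: count}.

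Since $\Tr\pi_n(\gamma)=\fix(\gamma)-1$, formula \eqref{eq: first order} is clear for $\gamma=1$. Suppose $\gamma\neq1$, and let $Y\in\mathcal Y$. Complete $Y$ by repeatedly attaching a new free orbit across each unmatched $G_e$-orbit. This only attaches trees to the orbit graph. The completion is therefore $U/H$, where $H$ is free of rank $1-\chi(Y)$ and contains $\gamma$. The subgroup $H$ determines $Y$, as the part of $U/H$ traced out by the word.

It follows that $\mathcal Y$ is empty if $\gamma$ has finite order. If $\gamma$ has infinite order, then $\chi(Y)\leq0$, with equality exactly when $H$ is cyclic. Every cyclic $H\ni\gamma$ occurs. Indeed, $H$ acts freely on $T$, and the trajectory of the word in $U/H$ covers the unique cycle of $T/H$. So $U/H$ is the completion of the part that is traced out. Thus exactly $d(\gamma)$ members of $\mathcal Y$ have $\chi=0$. The term of $Y$ in \eqref{eq: count} is $N^{\chi(Y)}(1+O(1/N))$, and \eqref{eq: first order} follows.
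\end{proof}

\subsection{Growth of the first-order term}
Let $u$ be the linear functional on $\bC V$ with $u(\gamma)=(d(\gamma)-1)/M$.

\begin{lem}\label{lem: growth}
For every $x\in\bC V$ we have $\limsup_{p\to\infty}|u(x^p)|^{1/p}\leq\norm{\lambda(x)}$.
\end{lem}

\begin{proof}
Fix a finite set $S\subseteq V$. Let $f_1,\dots,f_p$ be nonnegative functions supported in $S$, and let $F=f_1*\dots*f_p$. We first show that
\begin{equation}\label{eq: positive}
 \sum_\gamma|d(\gamma)-1|\,F(\gamma)\leq C_S(p+1)^5\prod_{i=1}^p\norm{\lambda(f_i)} .
\end{equation}
A cyclic subgroup containing an element $\gamma$ of infinite order has a unique generator of which $\gamma$ is a positive power. So the left side equals
\begin{equation}\label{eq: two sums}
 \sum_{\gamma\text{ of finite order}}F(\gamma)+\sum_{j\geq2}\ \sum_{r\text{ of infinite order}}F(r^j).
\end{equation}

Write the action of $V$ on $T$ on the left, and fix a vertex $o$. Choose $R$ so that every vertex is within distance $R$ of $Vo$, and $so$ is within distance $R$ of $o$ for all $s\in S$. Let $Z$ be the finite set of elements moving $o$ by at most $2R$.

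Suppose $s_1\cdots s_p=\gamma$ with $s_i\in S$. Joining the points $o,s_1o,s_1s_2o,\dots$ by geodesics gives a path whose first visits to the vertices of $[o,\gamma o]$ occur in order. Suppose that $g_1o,\dots,g_ko$ lie within $R$ of vertices appearing in this order on $[o,\gamma o]$. Then there are times $t_1\leq\dots\leq t_k$ with
\begin{equation}\label{eq: visits}
 s_1\cdots s_{t_i}\in g_iZ\qquad(1\leq i\leq k).
\end{equation}
Given such times, let $F_1,\dots,F_{k+1}$ be the convolutions of the $f_i$ over the resulting intervals. Note that $\prod\norm{F_i}_2\leq\prod\norm{\lambda(f_i)}$.

Let $\gamma=r^j$ with $j\geq2$ and $r$ of infinite order. If $F(\gamma)\neq0$, then $j\leq Rp$. Let $w$ be the vertex of the axis of $r$ closest to $o$. Choose $a\in V$ with $ao$ within $R$ of $w$, and put $b=a^{-1}ra$. The vertices $w,rw,r^2w,r^jw$ appear in order on $[o,\gamma o]$. Applying \eqref{eq: visits} to $a,ab,ab^2,ab^j$ gives
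\[
 F(r^j)\leq\sum_{t_1\leq\dots\leq t_4}\ \sum_{z\in Z^4}
 F_1(az_1)F_2(z_1^{-1}bz_2)F_3(z_2^{-1}bz_3)F_4(z_3^{-1}b^{j-2}z_4)F_5(z_4^{-1}a^{-1}).
\]
The pair $(a,b)$ determines $r$. Bound the fourth factor by $\norm{F_4}_2$, and sum over all $a$ and all $b$ by Cauchy--Schwarz. The second sum in \eqref{eq: two sums} is then at most $Rp(p+1)^4(\#Z)^4\prod\norm{\lambda(f_i)}$.

If $\gamma$ has finite order, let $w$ be its fixed vertex closest to $o$, which lies on $[o,\gamma o]$. With $a$ as before, $c=a^{-1}\gamma a$ belongs to $Z$, and
\[
 F(\gamma)\leq\sum_{t_1}\sum_{z\in Z}F_1(az)F_2(z^{-1}ca^{-1}).
\]
Summing over $a$ and $c$ bounds the first sum in \eqref{eq: two sums} by $(p+1)(\#Z)^2\prod\norm{\lambda(f_i)}$. This proves \eqref{eq: positive}.

Now write $|y|$ for the coefficientwise absolute value of $y\in\bC V$. Fix $m\geq1$ and write $p=km+s$ with $0\leq s<m$. Since $|x^p|\leq|x^s|*|x^m|^{*k}$, inequalities \eqref{eq: positive} and \eqref{eq: RD} give
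\[
 \limsup_p|u(x^p)|^{1/p}\leq\norm{\lambda(|x^m|)}^{1/m}
 \leq\big(C_x(1+m)^C\norm{x^m}_2\big)^{1/m}.
\]
Use $\norm{x^m}_2\leq\norm{\lambda(x)}^m$ and let $m\to\infty$.
\end{proof}

\subsection{Convergence of norms}\label{subsec: polynomial}
We use the following form of Markov's inequality \cite[Lemma 4.2]{MdlS}. If $P$ is a real polynomial of degree at most $D$ and $k\geq1$, then
\begin{equation}\label{eq: Markov}
 \sup_{0\leq t\leq1/(2D^2)}|P^{(k)}(t)|\leq C_kD^{4k}\sup_{n\geq D^2}|P(1/n)| .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop: free model}]
The statement about fixed points follows from \eqref{eq: first order}. It implies the lower bound on norms by Lemma \ref{lem: lower}, applied along almost surely convergent subsequences.

For the upper bound we may assume $x=x^*$. Put $\rho=\norm{\lambda(x)}$ and $I=[-\norm x_1-1,\norm x_1+1]$. Constants may now depend on $x$ and on the graph of groups. For a real function $h$ set
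\[
 \Phi_h(n)=\frac1N\bE\Tr h(\pi_n(x)),\qquad\text{so that}\quad|\Phi_h(n)|\leq\norm h_I:=\sup_I|h| .
\]

Choose $L\geq1$ so that each element in the support of $x$ is represented by a word with at most $L$ edge letters. Let $h$ be a polynomial of degree at most $q$, where $q\geq1$. By \eqref{eq: count}, for $n>Lq$ we have $\Phi_h(n)=P_h(1/n)/Q(1/n)$, where
\[
 Q(t)=\prod_e\prod_{0\leq i<Lq}\Big(1-\frac{i\,\#G_e}{M}\,t\Big)
\]
and $P_h$ is a real polynomial of degree at most $D=Cq$. Taking the integer $C$ large, we have $1/2\leq|Q|\leq2$ on the complex disc $|t|\leq D^{-2}$, and $|P_h(1/n)|\leq2\norm h_I$ for $n\geq D^2$.

By \eqref{eq: Markov} and Cauchy's estimate for $1/Q$, the first two derivatives of $P_h/Q$ on $[0,1/(2D^2)]$ are bounded by a fixed polynomial in $q$ times $\norm h_I$. By \eqref{eq: first order}, the value and derivative of $P_h/Q$ at $0$ are $\tau(h(x))$ and $\nu(h):=u(h(x))$. Taylor's theorem now gives constants $C'$ and $m$ such that
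\begin{equation}\label{eq: master}
 |\nu(h)|\leq C'q^m\norm h_I,\qquad
 \Big|\Phi_h(n)-\tau(h(\lambda(x)))-\frac{\nu(h)}n\Big|\leq\frac{C'q^m}{n^2}\norm h_I
\end{equation}
for $n\geq2D^2$. After enlarging $C'$ and $m$, the second inequality also holds for $n<2D^2$, by the triangle inequality.

The Chebyshev coefficients of a smooth function on $I$ decay faster than any power. So \eqref{eq: master} extends $\nu$ to a distribution supported in $I$, and for every smooth $h$,
\[
 \Phi_h(n)=\tau(h(\lambda(x)))+\nu(h)/n+O_h(n^{-2}).
\]
By Lemma \ref{lem: growth}, the Laurent series $\sum_pu(x^p)z^{-p-1}$ of the Cauchy transform of $\nu$ converges for $|z|>\rho$. By Stieltjes inversion, $\nu$ is supported in $[-\rho,\rho]$.

Given $\varepsilon>0$, take a smooth $h\geq0$ that vanishes near $[-\rho,\rho]$ and equals $1$ where $|t|\geq\rho+\varepsilon$. Then
\[
 \bP\big(\norm{\pi_n(x)}\geq\rho+\varepsilon\big)\leq N\Phi_h(n)=O_h(1/n).\qedhere
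\]
\end{proof}

\subsection{From finite to amenable vertex groups}\label{subsec: limit}

\begin{prop}\label{prop: limit}
Let $\Gamma$ be as in Theorem \ref{thm: main}. Then $\Gamma$ is a strong limit of virtually free groups, through maps $q_j\colon\Gamma\to V_j$ such that each $\gamma\neq1$ has $q_j(\gamma)\neq1$ for all large $j$.
\end{prop}

\begin{proof}
Let $T$ be the Bass--Serre tree of $\Gamma$, and regard the vertex groups $\Gamma_v$ and edge groups $\Gamma_e$ as subgroups of $\Gamma$. Since $\Gamma$ is countable, there is a decreasing sequence of finite-index normal subgroups $\Lambda_j$ such that
\[
 \bigcap_j\Lambda_j=\{1\}\qquad\text{and}\qquad\bigcap_j\Lambda_j\Gamma_e=\Gamma_e\quad\text{for every }e .
\]
The quotients $\Gamma_v/(\Gamma_v\cap\Lambda_j)$ and $\Gamma_e/(\Gamma_e\cap\Lambda_j)$ form a finite graph of finite groups. Let $V_j$ be its fundamental group and $T_j$ its Bass--Serre tree. There are a natural homomorphism $q_j\colon\Gamma\to V_j$ and an equivariant graph morphism $p_j\colon T\to T_j$.

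The kernel of $q_j$ is normally generated by the groups $\Gamma_v\cap\Lambda_j$, so it lies in $\Lambda_j$. This proves the last assertion. By Lemma \ref{lem: lower}, it also gives the lower bound on norms.

For the upper bound, let $e\neq e'$ be oriented edges of $T$ with a common initial vertex $v$. If $p_j(e)=p_j(e')$, then $e'=ge$ for some $g\in\Stab(v)\setminus\Stab(e)$, and this $g$ lies in $(\Stab(v)\cap\Lambda_j)\Stab(e)$. By the choice of $\Lambda_j$, it follows that
\begin{equation}\label{eq: no folding}
 p_j(e)\neq p_j(e')\qquad\text{for all large }j .
\end{equation}

Fix a vertex $o_j$ of $T_j$. For $g\in V_j$, orient $T_j$ toward $go_j$ and pull this orientation back by $p_j$. This defines a $\Gamma$-equivariant map $V_j\to\Omega(T)$. It induces a unital $*$-homomorphism $C(\Omega(T))\to\ell^\infty(V_j)$, covariant for $\lambda_{V_j}\circ q_j$. Together these give a covariant representation of $(C(\Omega(T)),\Gamma)$ in
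\[
 \mathcal Q=\prod_jB(\ell^2V_j)\Big/\bigoplus_jB(\ell^2V_j).
\]

For $e,e'$ as above, consider the clopen set of orientations containing both. By \eqref{eq: no folding}, its indicator function maps to $0$ in $\mathcal Q$. The union of these clopen sets is $\Omega(T)\setminus\overline T$. So the representation factors through $C(\overline T)$, and by \eqref{eq: amenable} it gives a $*$-homomorphism $C(\overline T)\rtimes_r\Gamma\to\mathcal Q$. Restricting to $C_r^*(\Gamma)$ yields
\[
 \limsup_j\|\lambda_{V_j}(q_j(x))\|\leq\norm{\lambda_\Gamma(x)}\qquad(x\in\bC\Gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Fix $\varepsilon>0$, finitely many $x\in\bC\Gamma$, and finitely many $\gamma\neq1$. By Proposition \ref{prop: limit}, choose $j$ so that each $\|\lambda_{V_j}(q_j(x))\|$ is within $\varepsilon$ of $\norm{\lambda_\Gamma(x)}$ and each $q_j(\gamma)$ is nontrivial. Proposition \ref{prop: free model} for $V_j$ then gives a finite $\Gamma$-set $X$ such that each $\norm{\pi_X(x)}$ is within $2\varepsilon$ of $\norm{\lambda_\Gamma(x)}$ and each $\gamma$ fixes at most $\varepsilon\,\#X$ points. A diagonal argument over the elements of $\bC\Gamma$ with coefficients in $\mathbb Q(i)$ finishes the proof.
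\end{proof}

\section{Application to graph products}

\begin{proof}[Proof of Theorem \ref{thm: chordal}]
(1) We claim that $\Gamma$ is the fundamental group of a finite tree of groups with two properties. All vertex and edge groups have the form $\Gamma_S$ for cliques $S$, and every clique is contained in the clique of some vertex.

We induct on $\#\cC$, the case $\cC=\varnothing$ being trivial. Choose $c\in\cC$ whose set of neighbors $S$ is a clique. Then
\[
 \Gamma=\Gamma_{\cC\setminus\{c\}}*_{\Gamma_S}\Gamma_{S\cup\{c\}} .
\]
In the tree for $\cC\setminus\{c\}$, choose a vertex whose clique contains $S$. Attach to it a new vertex with group $\Gamma_{S\cup\{c\}}$, along an edge with group $\Gamma_S$. Every clique containing $c$ lies in $S\cup\{c\}$, so this proves the claim.

For a clique $S$, the group $\Gamma_S$ is a finite direct product of amenable groups, hence amenable. It is also separable in the residually finite group $\Gamma$. So Theorem \ref{thm: main} and Proposition \ref{prop: limit} apply.

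(2) Suppose that $(c_i)_{i\in\bZ/m}$ is an induced cycle with $m\geq4$. Choose finitely generated subgroups $A_i\leq\Gamma_{c_i}$ with at least three elements. If $i$ and $k$ are distinct and not consecutive, then $\langle A_i,A_k\rangle=A_i*A_k$ is nonamenable. By Lemma \ref{lem: transitive}, there is a homomorphism $q$ to a finitely generated virtually free group $V$ under which all these subgroups have nonamenable image.

In $V$, every infinite subgroup has an element of infinite order, and such an element has virtually cyclic centralizer. Since $q(A_i)$ centralizes the nonamenable group $q\langle A_{i-1},A_{i+1}\rangle$, it is finite. Hence $q(A_i\times A_{i+1})$ is finite too.

Let $T_i$ be the fixed subtree of $q(A_i)$ in the Bass--Serre tree of $V$. Finite groups fix vertices, so $T_i\cap T_{i+1}\neq\varnothing$ for every $i$. The intersection graph of the $T_i$ is chordal. So $T_i\cap T_k\neq\varnothing$ for some distinct, nonconsecutive $i$ and $k$. Then $q\langle A_i,A_k\rangle$ fixes a vertex and is finite, a contradiction.
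\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: obstruction}]
Let $\pi_{X_n}$ converge strongly, and let $C_i$ be the centralizer of $H_i$. For large $n$, both $H_i$ are transitive on $X_n$. The centralizer of a transitive permutation group acts freely, so the image of $C_1$ in $\Sym(X_n)$ acts freely. This image contains the transitive image of $H_2$, so the two images are equal. Likewise $C_2$ and $H_1$ have the same image.

Thus each commutator $g=[g_1,g_2]$ with $g_i\in C_i$ acts trivially on $X_n$ for large $n$. Strong convergence gives $\norm{\lambda(g)-1}=0$, so $g=1$.

For the example, let the two sides of $K_{3,3}$ be $\{a,a',s\}$ and $\{b,b',t\}$, and delete the edge $st$. The free groups $H_1=\langle a,a'\rangle$ and $H_2=\langle b,b'\rangle$ commute. We have $t\in C_1$ and $s\in C_2$, but $s$ and $t$ do not commute.
\end{proof}

\section{Application to finite extensions}

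If $\Gamma$ is nonamenable, a permutation model for $\Gamma\times K$ gives transitive actions of $\Gamma$ with nontrivial automorphisms. We will build a PPF group that has so few finite actions that none of the strongly convergent ones has such an automorphism. We start with a lemma on finite groups.

\begin{lem}\label{lem: rigid}
There is $N_*$ with the following property. Let $N_1,\dots,N_k\geq N_*$ be distinct multiples of $3$, and let $D=\prod_i\Alt(N_i)$. Let $E\leq D$ be a subgroup whose $i$-th projection commutes with a fixed-point-free permutation $z_i$ of order $3$, for each $i$. If $E$ is transitive on a $D$-set $X$, then the only permutation of $X$ commuting with $D$ is the identity.
\end{lem}

\begin{proof}
Let $J\leq D$ be a point stabilizer, so that $D=JE$. We must show that $J$ is its own normalizer. Fix $i$, write $N=N_i$, and let $J_i$ and $E_i$ be the projections. Then $\Alt(N)=J_iE_i$, and $E_i$ preserves the partition into $z_i$-orbits. So $J_i$ is transitive on the partitions of $\{1,\dots,N\}$ into triples.

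Let $\alpha$ be the adjacency function of a $J_i$-invariant graph on $\{1,\dots,N\}$. The number of its edges lying inside blocks is the same for all partitions into triples. Take six distinct points $s,s',t,t',w,w'$, and fix a partition of the remaining points. Add the edge counts for the two ways of distributing $w,w'$ to the pairs $\{s,s'\},\{t,t'\}$. Do the same for the pairs $\{s,t\},\{s',t'\}$. Comparing the results gives
\begin{equation}\label{eq: four points}
 \alpha(s,s')+\alpha(t,t')=\alpha(s,t)+\alpha(s',t').
\end{equation}

If $J_i$ preserved a set of size between $2$ and $N-2$, the complete graph on that set would violate \eqref{eq: four points}. So $J_i$ has an orbit $\Delta_i$ of size $N$ or $N-1$. If $J_i$ were imprimitive on $\Delta_i$, the union of the complete graphs on the blocks would violate \eqref{eq: four points}. So $J_i$ is primitive on $\Delta_i$.

Bochert's theorem \cite[Theorem 3.3B]{DM96} says that a primitive subgroup of $\Sym(m)$ not containing $\Alt(m)$ has index at least $\lfloor(m+1)/2\rfloor!$. For large $N$,
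\[
 [\Sym(\Delta_i):J_i]\leq2\,\#E_i\leq2\cdot3^{N/3}(N/3)!<\lfloor N/2\rfloor! .
\]
Hence $J_i=\Alt(\Delta_i)$. These groups are pairwise nonisomorphic nonabelian simple groups, so their subdirect product $J$ equals $\prod_i\Alt(\Delta_i)$. This is its own normalizer in $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: extension}]
We construct an increasing sequence of groups
\[
 V_j=U_j*\bF_2,\qquad U_j=P_j*L_j,\qquad V_j\leq U_{j+1}.
\]
Here $L_j$ is free of finite rank, and $P_j$ is a finite group satisfying
\[
 D_j:=\prod_{i=1}^j\Alt(N_i)\ \leq\ P_j\ \leq\ \prod_{i=1}^j\Sym(N_i).
\]
Let $\theta_j\colon V_j\to P_j$ be the retraction killing $L_j*\bF_2$. When $V_j$ is constructed, we also fix an enumeration of $\mathbb Q(i)[V_j]$. Start with $P_0=\{1\}$ and $L_0$ of rank two. Let $H=[L_0,L_0]$, which is nonamenable and will lie in every $U_j$.

\smallskip
\emph{The inductive step.} Given $V_j$, consider the larger group $(U_j\times\bZ/3)*\bF_2$. It is the fundamental group of a graph of finite groups with a single vertex group $P_j\times\bZ/3$. There is one loop with edge group $\bZ/3$ for each free generator of $L_j$, and there are two loops with trivial edge group.

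In the free model of this group, $\bZ/3$ acts freely. The generators of $\bF_2$ act by independent uniform permutations, which generate a group containing $\Alt(N)$ with probability tending to one \cite{Dix69}. Restrict the model to $V_j$. By Proposition \ref{prop: free model}, we obtain a multiple $N_{j+1}$ of $3$, larger than $N_*$ and all earlier $N_i$, and a homomorphism $\varphi_{j+1}\colon V_j\to\Sym(N_{j+1})$ such that:
\begin{enumerate}[(a)]
\item for the first $j$ elements of each of the enumerations fixed so far, the norm on sum-zero functions is within $1/(j+1)$ of the reduced norm;
\item $\varphi_{j+1}(\bF_2)$ contains $\Alt(N_{j+1})$;
\item $\varphi_{j+1}(H)$ commutes with a fixed-point-free permutation of order $3$.
\end{enumerate}

Put $\theta=(\theta_j,\varphi_{j+1})$ and $P_{j+1}=\theta(V_j)$. By (b), $P_{j+1}$ contains $\{1\}\times\Alt(N_{j+1})$. It also maps onto $P_j$. Since $D_j$ is perfect, $P_{j+1}$ contains $D_{j+1}$.

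Write $V_j=P_j*\langle x_1,\dots,x_r\rangle$ with the $x_i$ a free basis of $L_j*\bF_2$. Let $L_{j+1}$ be free on $y_1,\dots,y_r$, and map $V_j$ to $U_{j+1}=P_{j+1}*L_{j+1}$ by
\begin{equation}\label{eq: embedding}
 g\mapsto\theta(g)\quad(g\in P_j),\qquad x_i\mapsto\theta(x_i)\,y_i^{\,j!}.
\end{equation}
This map is a composition of three injections. The first is $V_j\to P_{j+1}*\langle x_1,\dots,x_r\rangle$, induced by the injection $\theta|_{P_j}$. The second is the automorphism $x_i\mapsto\theta(x_i)x_i$. The third is $x_i\mapsto y_i^{\,j!}$. We identify $V_j$ with its image, and then $\theta_{j+1}|_{V_j}=\theta$.

\smallskip
\emph{The group $\Gamma=\bigcup_jV_j$ is PPF.} For fixed $i$, the $i$-th coordinates of the maps $\theta_j$ with $j\geq i$ are compatible. They extend $\varphi_i$ to a homomorphism $\Gamma\to\Sym(N_i)$. Reduced norms do not change under inclusion of groups, so these actions converge strongly by (a).

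\smallskip
\emph{The group $\Gamma\times K$ is not PPF.} Let $X$ be a finite $\Gamma$-set on which $H$ is transitive, and take $j\geq\#X$. The elements $y_i^{\,j!}$ in \eqref{eq: embedding} act trivially on $X$. So every $g\in V_j$ acts on $X$ in the same way as $\theta_{j+1}(g)\in P_{j+1}\leq\Gamma$. In particular, $E=\theta_{j+1}(H)$ is transitive on $X$.

Since $H$ is generated by commutators, $E\leq D_{j+1}$. By (c), Lemma \ref{lem: rigid} applies. Hence no nontrivial permutation of $X$ commutes with $\Gamma$.

Now suppose that $\pi_{X_n}$ converges strongly for finite $(\Gamma\times K)$-sets $X_n$. By Lemma \ref{lem: transitive}, $H$ is transitive on $X_n$ for large $n$, and so $K$ acts trivially. Thus $\norm{\lambda(k)-1}=0$ for every $k\in K$, and $K$ is trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ26} M. Barbieri and U. Jezernik, \emph{Strong convergence of random representations of free products of finite groups}, arXiv:2602.11905.

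\bibitem{BC19} C. Bordenave and B. Collins, \emph{Eigenvalues of random lifts and polynomials of random permutation matrices}, Ann. of Math. \textbf{190} (2019).

\bibitem{BO08} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, AMS, 2008.

\bibitem{CdSHJKEN} I. Charlesworth, R. de Santiago, B. Hayes, D. Jekel, S. Kunnawalkam Elayavalli and B. Nelson, \emph{Random permutation matrix models for graph products}, arXiv:2404.07350.

\bibitem{CGTvH} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, \emph{A new approach to strong convergence}, arXiv:2405.16026.

\bibitem{Dix69} J. D. Dixon, \emph{The probability of generating the symmetric group}, Math. Z. \textbf{110} (1969).

\bibitem{DM96} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{GKEMP26} D. Gao, S. Kunnawalkam Elayavalli, A. Manzoor and G. Patchell, \emph{A new source of purely finite matricial fields}, arXiv:2603.24502.

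\bibitem{Gol} M. C. Golumbic, \emph{Algorithmic graph theory and perfect graphs}, Academic Press, 1980.

\bibitem{Gr90} E. R. Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem{Haa79} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979).

\bibitem{HWW20} N. Hoda, D. T. Wise and D. J. Woodhouse, \emph{Residually finite tubular groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020).

\bibitem{Jol90} P. Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. \textbf{317} (1990).

\bibitem{LM25} L. Louder and M. Magee, \emph{Strongly convergent unitary representations of limit groups}, J. Funct. Anal. \textbf{288} (2025).

\bibitem{Mag25} M. Magee, \emph{Strong convergence of unitary and permutation representations of discrete groups}, arXiv:2503.21619.

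\bibitem{MPvH25} M. Magee, D. Puder and R. van Handel, \emph{Strong convergence of uniformly random permutation representations of surface groups}, preprint, 2025.

\bibitem{MdlS} M. Magee and M. de la Salle, \emph{Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional representations}, preprint, 2024.

\bibitem{MT23} M. Magee and J. Thomas, \emph{Strongly convergent unitary representations of right-angled Artin groups}, arXiv:2308.00863.

\bibitem{Nica94} A. Nica, \emph{On the number of cycles of given length of a free word in several random permutations}, Random Structures Algorithms \textbf{5} (1994).

\bibitem{PZ24} D. Puder and T. Zimhoni, \emph{Local statistics of random permutations from free products}, Int. Math. Res. Not. (2024).

\bibitem{Sch24} C. Schafhauser, \emph{Finite dimensional approximations of certain amalgamated free products of groups}, arXiv:2306.02498.

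\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
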